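\documentclass{amsart}

\usepackage{amssymb,amsmath}

\theoremstyle{definition}
\newtheorem{ntn}{Notation}[section]
\newtheorem{dfn}[ntn]{Definition}
\theoremstyle{plain}
\newtheorem{lem}[ntn]{Lemma}
\newtheorem{prp}[ntn]{Proposition}
\newtheorem{thm}[ntn]{Theorem}
\theoremstyle{remark}
\newtheorem{rmk}[ntn]{Remark}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\relint}{relint}
\numberwithin{equation}{section}

\begin{document}

\title[Facet rings and Newton graded toric rings]
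{Facet rings of Gorenstein toric rings\\ and depth of Newton graded toric rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a positive affine semigroup and $\KK$ a field. Schulze and Walther found examples where $\KK[H]$ is Cohen--Macaulay while a facet ring, or a Newton graded ring, is not. We determine the full extent of both phenomena. Every $H$ is a facet of a positive affine semigroup whose ring is Gorenstein over all fields, and this semigroup can be chosen projective if $H$ is projective. If $H$ is seminormal then all Newton graded rings of $\KK[H]$ have the same depth as $\KK[H]$; otherwise one of them has depth one.
\end{abstract}

\subjclass{14M25, 13H10, 16W70}
\keywords{toric ring, face ring, Gorenstein, Newton filtration, seminormal}

\maketitle
\tableofcontents

\section{Introduction}

The rank of an $A$-hypergeometric system is independent of the parameter exactly when the underlying toric ring $\KK[H]$ is Cohen--Macaulay \cite[Cor.~9.2]{MMW05}. In the study of these systems one simplifies $\KK[H]$ in two ways. One passes to the graded ring of the Newton filtration defined by a generating set of $H$ \cite{Kou76,Ado94}, or to the rings of the faces of $H$ \cite{MMW05}.

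Schulze and Walther \cite{SW09} showed that both operations can destroy Cohen--Macaulayness. They gave a projective Cohen--Macaulay toric ring that has the pinched rational quartic as a facet ring \cite[Ex.~2.5]{SW09}, and a two-dimensional Cohen--Macaulay toric ring with a Newton graded ring of depth one \cite[Ex.~4.1]{SW09}. They also proved that every $H$ has \emph{some} generating set whose Newton filtration preserves Cohen--Macaulayness \cite[\S4]{SW09}. This leaves two questions.
\begin{enumerate}
\item[(Q1)] Which toric rings remain Cohen--Macaulay under \emph{all} Newton filtrations, and how much depth can the others lose?
\item[(Q2)] Which toric rings are facet rings of Cohen--Macaulay toric rings?
\end{enumerate}
We answer both completely.

Our main result, Theorem~\ref{main}, concerns (Q2): \emph{every toric ring is a facet ring of a Gorenstein toric ring, and every projective toric ring is a facet ring of a projective Gorenstein toric ring.} Thus one extra dimension always suffices, and the construction does not depend on the field. The Gorenstein property cannot be strengthened to being a complete intersection; see Remark~\ref{sharp}.

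The answer to (Q1) is a dichotomy, Theorem~\ref{newton}: \emph{for seminormal $H$ no Newton filtration changes the graded pieces of local cohomology, while every other $H$ has a Newton graded ring of depth one.} So all Newton graded rings are Cohen--Macaulay if and only if $\KK[H]$ is seminormal and Cohen--Macaulay. The case of normal $H$ goes back to Kouchnirenko \cite{Kou76}. For seminormal $H$ we rely on a local cohomology formula of Nguyen \cite{Ngu12}.

Apart from \cite{SW09}, the results closest to Theorem~\ref{main} appear to be the following. By Kawasaki's arithmetic Macaulayfication \cite{Kaw02}, a local ring of a variety of positive dimension is the degree zero part of a Cohen--Macaulay Rees algebra. The ideal is built from systems of parameters, however, and the Rees algebra is in general not toric. Haase and Melnikov \cite{HM06} proved that every lattice polytope is a face of a reflexive one. This concerns normal rings, and the number of extra dimensions cannot be bounded. Epstein and Nguyen \cite[Ex.~3.9]{EN14} gave a Gorenstein Stanley--Reisner ring with a retract that is not Cohen--Macaulay.

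To prove Theorem~\ref{main} we describe $H$ in high degrees by divisors on a smooth toric variety (Section~\ref{divisors}). The low degrees are accommodated by an explicit monomial curve (Section~\ref{curve}). In Section~\ref{facets} these data are combined into a projective Cohen--Macaulay toric ring whose canonical module is generated in a single degree. Adjoining that module gives a Gorenstein ring, as in Reiten's idealization \cite{Rei72} and in the duplication of numerical semigroups \cite{DS13}.

\begin{ntn}
An \emph{affine semigroup} $H$ is a finitely generated submonoid of a lattice. It is \emph{positive} if $0$ is its only unit, and then $\KK[H]$ is called a \emph{toric ring}. We write $\KK[S]=\bigoplus_{x\in S}\KK\cdot t^x$ for any subset $S$ of a lattice, and $\frakm$ for the maximal monomial ideal of the ring at hand.

For a face $F$ of the cone $C_H=\QQ_+H$ put $H_F=H\cap F$ and $\frakp_F=\KK[H\smallsetminus F]$. The $\frakp_F$ are the $\ZZ H$-graded primes of $\KK[H]$. If $F$ has codimension one, then $H_F$ is a \emph{facet} of $H$ and $\KK[H_F]$ is a \emph{facet ring}.

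We call $H$ \emph{projective} if it is generated by elements of degree one for some homomorphism $\deg\colon\ZZ H\to\ZZ$. In that case $H_n$ is the set of elements of $H$ of degree $n$.
\end{ntn}

\section{Divisors attached to a projective semigroup}\label{divisors}

In this section $H$ is projective of rank $d+1\ge2$. We put
\[
\calA=H_1,\qquad P=\conv(\calA),\qquad G=\ZZ H,\qquad M=\ker(\deg)\cong\ZZ^d.
\]
Our starting point is that $H$ is convex within each coset of a suitable sublattice. The first half of the proof is a form of Katth\"an's description of the holes of $H$ \cite{Kat15}.

\begin{lem}\label{convex}
There is an integer $N_0\ge1$ such that $\conv(H\cap\gamma)\cap\gamma=H\cap\gamma$ for every coset $\gamma$ of $N_0G$ in $G$.
\end{lem}

\begin{proof}
The graded $\KK[H]$-module $T=\KK[G\cap C_H]/\KK[H]$ is finitely generated. For each face $F$, the submodule $(0:_T\frakp_F)$ is finitely generated over $\KK[H_F]$. The primitive support forms of the facets containing $F$ therefore take only finitely many values on its $G$-degrees. Choose $N_0$ larger than all these values and divisible by the index of $\ZZ H_F$ in $G\cap\QQ F$, for all $F$.

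Suppose that $x\in\gamma\smallsetminus H$ is a convex combination, with positive coefficients, of elements $x_i\in H\cap\gamma$. Some monomial multiple of the class of $t^x$ in $T$ has a prime annihilator $\frakp_F$. Then $x\notin H+\ZZ H_F$, and $0\le\ell(x)<N_0$ for the primitive support form $\ell$ of each facet containing $F$. Since $\ell(x_i)$ is non-negative and congruent to $\ell(x)$ modulo $N_0$, we have $\ell(x_i)\ge\ell(x)$ for all $i$. Hence equality holds throughout. It follows that $x-x_1\in N_0G\cap\QQ F\subseteq\ZZ H_F$, a contradiction.
\end{proof}

Put $n_0=N_0|\calA|$. Every coset $\gamma$ contains a sum $\sum_{a\in\calA}c_aa$ with $0\le c_a<N_0$. So if $n\ge n_0$ and $\gamma$ has elements of degree $n$, then $H_n\cap\gamma\ne\emptyset$. Moreover, by the pigeonhole principle,
\[
\conv(H_{n+N_0}\cap\gamma)=\conv(H_n\cap\gamma)+N_0P.
\]
Thus the polytopes $\conv(H_n\cap\gamma)$ with $n\ge n_0$ have only finitely many normal fans in $\Hom(M,\QQ)$. Fix a smooth projective fan $\Sigma$ refining all of them and the normal fan of $P$. Let $Y$ be its toric variety over $\KK$.

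We write $\rho$ for the primitive ray generators of $\Sigma$, $D_\rho$ for the corresponding prime divisors, and $\sigma$ for the maximal cones. All divisors are torus invariant. As usual, $K_Y=-\sum D_\rho$ and $\dv(y)=\sum\rho(y)D_\rho$ for $y\in M$. A divisor \emph{vanishes on $\sigma$} if its coefficients at all $\rho\in\sigma$ are zero.

Let $\ell_\rho\colon G\to\ZZ$ be the linear extension of $\rho$ with $\min\ell_\rho(\calA)=0$. The inequalities $\ell_\rho\ge0$ define $C_H$. For each $\sigma$ there is a vertex $a_\sigma\in\calA$ of $P$ with $\ell_\rho(a_\sigma)=0$ for all $\rho\in\sigma$. Put
\[
\Lambda=\max_{\rho,\,a\in\calA}\ell_\rho(a),\qquad
b_\rho(u)=\min\ell_\rho\bigl(H\cap(u+N_0G)\bigr)\quad\text{for }u\in G.
\]
The minimum is attained at a sum $\sum c_aa$ with $0\le c_a<N_0$. We have
\begin{equation}\label{b}
\begin{gathered}
0\le b_\rho(u)\le\Lambda n_0,\qquad b_\rho(u+v)\le b_\rho(u)+b_\rho(v),\\
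b_\rho(u+a_\sigma)=b_\rho(u)\quad\text{for }\rho\in\sigma.
\end{gathered}
\end{equation}
The last equality holds because $b_\rho(u+ia_\sigma)$ is non-increasing and periodic in $i$.

\begin{dfn}
For a positive multiple $N$ of $N_0$ and $u\in G$ let
\[
D^N(u)=\sum_\rho\Bigl\lfloor\frac{\ell_\rho(u)-b_\rho(u)}{N}\Bigr\rfloor D_\rho.
\]
\end{dfn}

The set of rays with negative coefficient does not depend on $N$, and it is empty if $u\in H$.

\begin{lem}\label{high}
If $\deg u\ge n_0$, then $D^{N_0}(u)$ is nef, and it is effective if and only if $u\in H$.
\end{lem}

\begin{proof}
Let $n=\deg u$ and $\Pi=\conv(H_n\cap(u+N_0G))$. The minimum defining $b_\rho(u)$ is attained in a degree below $n_0$. Adding a multiple of $N_0a_\sigma$ with $\sigma\ni\rho$ shows that it is also attained on $\Pi$. So $D^{N_0}(u)$ is the divisor of the lattice polytope $(\Pi-u)/N_0$, whose normal fan is refined by $\Sigma$. It is therefore nef, and it is effective precisely if $u\in\Pi$. Now apply Lemma~\ref{convex}.
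\end{proof}

For a divisor $D$, let $\calC(D)$ be the part of $M$-degree zero of the alternating \v Cech complex of $\mathcal O_Y(D)$ for the cover given by the maximal cones. It has one copy of $\KK$ for each non-empty set of maximal cones on whose common rays $D$ is non-negative. In particular it depends only on the set of rays where $D$ is negative. Demazure vanishing and equivariant Serre duality, which hold over any field (see \cite[\S7]{Dan78} or \cite[\S9.2]{CLS11}), give the following.
\begin{enumerate}
\item[(V1)] If $D$ is nef, then $H^i\calC(D)=0$ for $i\ne0$. The space $H^0\calC(D)$ is $\KK$ if $D\ge0$ and zero otherwise.
\item[(V2)] If $K_Y-D$ is nef, then $H^i\calC(D)=0$ for $i\ne d$. The space $H^d\calC(D)$ is $\KK$ if $K_Y-D\ge0$ and zero otherwise.
\end{enumerate}

The next lemma will reduce generation in degree one to a question about a single cone. Its use of Carath\'eodory's theorem is standard, cf.~\cite{EW91}.

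\begin{lem}\label{split}
There is an ample divisor $D_*$ with the following property. Call $D$ \emph{large} if $D-D_*$ is nef. Then for each large $D\ge0$ there is a maximal cone $\sigma$ such that, whenever
\[
D=D'+D''+\eps
\]
with $D'$ nef, $D''$ large, and $\eps$ a divisor with coefficients in $\{0,1,2\}$ that vanishes on $\sigma$, there is $y\in M$ with $D'+\dv(y)\ge0$ and $D''-\dv(y)\ge0$.
\end{lem}

\begin{proof}
Let the classes of $B_1,\dots,B_s$ generate the monoid of nef classes. Choose $D_*$ such that $D_*-d\sum B_i$ is nef and $D_*-\sum_{\rho\in R}D_\rho$ is ample for every set $R$ of rays. We write $\Pi(D)$ for the polytope of a divisor $D$.

Let $D\ge0$ be large. Replacing its coefficients equal to $1$ by $0$ leaves an ample effective divisor. The rays at which $D$ has coefficient at most $1$ correspond to facets of the polytope of that divisor which contain the origin. Hence these rays lie in one maximal cone $\sigma$. For a decomposition as in the statement we get $D-\eps\ge0$, that is, $0\in\Pi(D'+D'')$.

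It remains to show that each lattice point of $\Pi(D'+D'')$ is a sum of lattice points of $\Pi(D')$ and $\Pi(D'')$. By induction we may assume $D'=B_i$. Then
\[
\Pi(D'+D'')=\Pi(D''-dB_i)+(d+1)\Pi(B_i).
\]
By Carath\'eodory's theorem, each point of $(d+1)\Pi(B_i)$ lies in $v+d\,\Pi(B_i)$ for some vertex $v$ of $\Pi(B_i)$. As $v\in M$, the claim follows.
\end{proof}

\section{A self-dual ideal on a monomial curve}\label{curve}

This section is purely numerical. Fix an integer $m\ge2$ and put
\[
\kappa=(m+1)(m+2),\qquad h=(2m+1)\kappa+1,
\]
\[
E=\{m+1\}\cup\{1+i\kappa\mid 0\le i\le m\}.
\]
We call the elements of $E\cup\{0,\kappa,h\}$ \emph{coins}. Let $W\subseteq\NN^2$ be the monoid generated by the pairs $(1,c)$ with $c$ a coin. Let $I\subseteq W$ be the ideal generated by the pairs $(1,e)$ with $e\in E$. Finally, put
\begin{gather*}
J=\{hn-k\mid(n,k)\in I\},\qquad j_{\alpha,\beta}=\alpha h+\beta(h-\kappa),\\
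S=\{(\alpha,\beta)\in\NN^2\mid\alpha\le m,\ \alpha+\beta\le2m+1\}.
\end{gather*}
The set $J$ consists of positive integers. It is stable under adding elements of $J$ and under adding $j_{\alpha,\beta}$ for $\alpha,\beta\in\NN$.

\begin{prp}\label{num}\
\begin{enumerate}
\item\label{num1} $(n,k)\in I$ if and only if $k>0$ and $hn-k\in J$.
\item\label{num2} For each $j\in\ZZ$, exactly one of $j$ and $(2m+1)h-j$ lies in $J$. In particular $J$ contains all $j\ge(2m+1)h$.
\item\label{num3} For $\alpha,\beta\in\NN$ one has $j_{\alpha,\beta}\notin J$ if and only if $(\alpha,\beta)\in S$. The numbers $j_{\alpha,\beta}$ with $(\alpha,\beta)\in S$ are distinct.
\end{enumerate}
\end{prp}

\begin{proof}
For $k>0$ let $f(k)$ be the least number of coins with sum $k$, at least one of which is from $E$. Then $(n,k)\in I$ means $k>0$ and $n\ge f(k)$. For $1\le k\le h$ write
\[
k=k_0+k_1(m+1)+k_2\kappa,\qquad 0\le k_0\le m,\quad 0\le k_1\le m+1.
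\]
Here $k_2\le2m$ unless $k\in\{h-1,h\}$. We claim that
\begin{equation}\label{table}
f(k)=\begin{cases}
m+1+\min(k_2,m+1)&\text{if }k_0=k_1=0,\\
k_1+\min(k_2,m)&\text{if }k_0=0<k_1,\\
1+k_1+\max(k_2-m,0)&\text{if }k_0=1,\\
k_0+k_1&\text{if }k_0\ge2.
\end{cases}
\end{equation}
Suppose $k$ is a sum of $p$ coins of the form $1+i\kappa$, $q$ coins $m+1$, and $z$ coins $\kappa$, where $p+q\ge1$. Then there are $\lambda,\mu\in\NN$ with
\[
p=k_0+\lambda(m+1),\qquad q+\lambda=k_1+\mu(m+2),\qquad k_2=\mu+z+s.
\]
Here $s$ is the sum of the indices $i$, and it can be any integer in $[0,pm]$. The number of coins is
\[
k_0+k_1+\lambda m+\mu(m+2)+z.
\]

First let $k<h$ and $(k_0,k_1)\ne(0,0)$. The choice $\lambda=\mu=0$ gives at best $k_0+k_1+\max(k_2-k_0m,0)$ coins. Every other choice gives at least $k_0+k_1+m$. For $k_0=0$ this last number is attained with $(\lambda,\mu)=(1,0)$. This proves the last three rows of \eqref{table} for $k<h$.

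If $k_1=0$, then $(\lambda,\mu)\ne(0,0)$ forces $\mu\ge1$. For $k=h$ this gives $f(h)=m+2$, as claimed. For $k_0=k_1=0$, the choices $(0,1)$ and $(1,1)$ give $m+1+k_2$ and $2m+2$ coins, and all others give more than $2m+2$. This proves \eqref{table}.

Next we note that
\begin{equation}\label{sym}
f(k)+f(h-k)=2m+3\qquad\text{for }0<k<h.
\end{equation}
Indeed, this is read off from \eqref{table}, because $k\mapsto h-k$ exchanges the digits as follows:
\begin{align*}
(0,0,k_2)&\leftrightarrow(1,\,0,\,2m+1-k_2),\\
(0,k_1,k_2)&\leftrightarrow(1,\,m+2-k_1,\,2m-k_2)&&\text{for }k_1\ge1,\\
(k_0,k_1,k_2)&\leftrightarrow(m+2-k_0,\,m+1-k_1,\,2m-k_2)&&\text{for }k_0\ge2.
\end{align*}

Define $\tilde f(k+ih)=f(k)+i$ for $1\le k\le h$ and $i\in\NN$. Claim \eqref{num1} follows once we know that $f=\tilde f$. Clearly $f\le\tilde f$, and $\tilde f=1$ on $E$. So it suffices to show $\tilde f(k+c)\le\tilde f(k)+1$ for $1\le k\le h$ and each coin $c$. This is obvious unless $c\in E\cup\{\kappa\}$ and $k'=k+c-h>0$. In that case we need $f(k')\le f(k)$.
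\begin{itemize}
\item If $k=h$, then $f(k')=f(c)\le m+2=f(h)$.
\item If $c=1+i\kappa$, then $k'$ arises from $k$ by lowering $k_2$, and \eqref{table} is non-decreasing in $k_2$.
\item If $k<h$ and $c\in\{m+1,\kappa\}$, then $k'$ and $h-k$ are positive with sum $c$. Below $\kappa$ the function $f$ is the digit sum $k_0+k_1$, so $f(k')+f(h-k)\le2m+2$. Now use \eqref{sym}.
\end{itemize}

For \eqref{num2} write $j=hn-k$ with $1\le k\le h$, so that $j\in J$ means $n\ge f(k)$. If $k<h$, then $(2m+1)h-j=h(2m+2-n)-(h-k)$. By \eqref{sym} this lies in $J$ exactly if $n<f(k)$. The case $k=h$ follows because $ih\in J$ exactly if $i\ge m+1$.

The last remark also proves the first part of \eqref{num3} for $\beta=0$. For $1\le\beta\le2m+1$, the number $j_{\alpha,\beta}=h(\alpha+\beta)-\beta\kappa$ lies outside $J$ exactly if $\alpha+\beta\le m+\min(\beta,m+1)$, which means $(\alpha,\beta)\in S$. For larger $\beta$, note that $j_{0,2m+2}=(2m+1)h-(\kappa-1)$ lies in $J$ because $f(\kappa-1)=2m+1$. Finally, for $(\alpha,\beta)\in S$ we have $0\le\beta\kappa<h$, so $j_{\alpha,\beta}$ determines $\beta$ and then $\alpha$.
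\end{proof}

\section{Facet rings of Gorenstein toric rings}\label{facets}

In this section we answer (Q2). Until Theorem~\ref{main} we keep the hypotheses and notation of Section~\ref{divisors}. We make the following choices, in this order.
\begin{itemize}
\item An element $w_0\in\frac12G\smallsetminus G$ of integer degree with $\ell_\rho(w_0)\ge2\Lambda n_0$ for all $\rho$. One can add a large multiple of $\sum_{a\in\calA}a$ to an element of $\frac12M\smallsetminus M$.
\item An integer $m\ge\max(2,n_0,\Lambda,\deg w_0)$ with $N_0\mid m+1$. This fixes the objects of Section~\ref{curve}.
\item An integer $\nu>m$ with $\nu\equiv1\bmod N_0$ such that, for each $n\le m$, distinct elements of $H_n$ are incongruent modulo $\nu G$.
\end{itemize}
Put $N=h(\nu^2-1)+\kappa$. This is a multiple of $N_0$ and is prime to $h$. Since $h>4(m+1)\Lambda$, we have
\begin{equation}\label{Nbig}
N>(2m+2)\nu^2\Lambda>2\Lambda n_0.
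\end{equation}
Let $0<h'<N$ be the inverse of $h$ modulo $N$. Then
\begin{equation}\label{cong}
1-h'h\equiv0,\qquad 1-h'\kappa\equiv\nu^2\pmod N.
\end{equation}
Congruences between elements of $G$ will be modulo $NG$ unless stated otherwise.

We abbreviate $D(u)=D^N(u)$ and put
\[
\eps(u,v)=D(u+v)-D(u)-D(v).
\]
Call $u$ \emph{$\sigma$-small} if $u\in H+\ZZ a_\sigma$ and $\ell_\rho(u)<N$ for all $\rho\in\sigma$. The following facts are immediate from \eqref{b} and \eqref{Nbig}.
\begin{enumerate}
\item[(D1)] $D(u+Nv)=D(u)+\sum\ell_\rho(v)D_\rho$ for $u,v\in G$.
\item[(D2)] The coefficients of $\eps(u,v)$ lie in $\{0,1,2\}$, and $\eps(u,0)=0$. The coefficients at the rays of $\sigma$ depend only on $u$ and $v$ modulo $NG+\ZZ a_\sigma$.
\item[(D3)] If $u$ is $\sigma$-small, then $D(u)$ vanishes on $\sigma$. For $n\le(2m+2)\nu^2$, all elements of $H_n+\ZZ a_\sigma$ are $\sigma$-small.
\end{enumerate}

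Let $D_P=\sum\ell_\rho(a)D_\rho$ for some $a\in\calA$; this is the nef divisor of the polytope $P-a$. By (D1), the divisors $D(u)$ with $0\le\deg u<N$ fall into finitely many linear equivalence classes. So we can choose a divisor $Q$ such that $Q-D_P$ is nef and
\begin{equation}\label{Q}
Q-D_P+D(u)\quad\text{and}\quad Q-D_P+K_Y-D(u)
\end{equation}
are large for all these $u$.

Let $L=G\times\ZZ$, and identify $G$ with $G\times\{0\}$. For $x=(u,k)\in L$ we call $k$ the \emph{height} of $x$ and put
\[
\bar x=u,\qquad\deg x=\deg u+h'k,\qquad j(x)=h\deg x-k,\qquad D(x)=D(u)+kQ.
\]
Then $D(x+x')=D(x)+D(x')+\eps(\bar x,\bar x')$.

\begin{dfn}
With $U_{\alpha,\beta}=\{v_0+\nu v_1\mid v_0\in H_\alpha,\ v_1\in H_{\nu\beta}\}$, let
\begin{align*}
Z_0&=\{(u,k)\in L\mid k\ge0\},\\
Z_1&=\{x\in L\mid j(x)\in J\}\cup
\bigcup_{(\alpha,\beta)\in S}\{x\in L\mid j(x)=j_{\alpha,\beta},\ \bar x\in U_{\alpha,\beta}+NG\},\\
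H'&=\{x\in Z_0\cap Z_1\mid D(x)\ge0\},\\
\Omega&=\{x\in L\smallsetminus(Z_0\cup Z_1)\mid K_Y-D(x)\ge0\}.
\end{align*}
\end{dfn}

By Proposition~\ref{num}.\eqref{num3}, $Z_1$ is a monoid on which $j\ge0$. By (D2), $H'$ is then a monoid and $\Omega-H'\subseteq\Omega$. Translation by $Ny$, for $y\in M$, preserves degree, height and $Z_1$, and it changes $D(x)$ by $\dv(y)$. For $(\alpha,\beta)\in S$, the set $U_{\alpha,\beta}$ lies in $H_n$ with $n=\alpha+\nu^2\beta\le(2m+1)\nu^2$. So $D(v)=0$ for all $v\in U_{\alpha,\beta}$.

For a maximal cone $\sigma$ and a coin $c$ let
\[
g_{\sigma,c}=\bigl((1-h'c)a_\sigma,\,c\bigr).
\]
This element has degree one, and it lies in $Z_0\cap Z_1$ by \eqref{cong}. Moreover $-g_{\sigma,h}\in Z_1$. By (D2), $\eps(u,\bar g_{\sigma,c})$ vanishes on $\sigma$ for every $u\in G$.

\begin{lem}\label{pos}\
\begin{enumerate}
\item\label{pos1} If $x\in Z_1$ has positive height, then $\deg x\ge1$ and $D(x)$ is large.
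\item\label{pos2} If $x\in L\smallsetminus(Z_0\cup Z_1)$, then $\deg x\le2m$ and $K_Y-D(x)$ is large.
\item\label{pos3} If $x\in Z_1$ has height zero, then the conclusion of {\rm(V1)} holds for $D(x)$. If in addition $\deg x\le m$, then $D(x)$ is nef.
\item\label{pos4} The set of elements of height zero in $H'$ is $H$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $x=(u,k)$ and $q=\lfloor\deg u/N\rfloor$. By (D1), $D(x)$ is linearly equivalent to
\[
k(Q-D_P)+(q+k)D_P+D(u')\qquad\text{for some $u'$ with }0\le\deg u'<N.
\]
In case \eqref{pos1}, $j(x)\ge0$ gives $\deg x\ge1$, and hence $q\ge-k$. In case \eqref{pos2} we have $k<0$ and $j(x)<(2m+1)h$. This gives $\deg x\le2m<N$, and hence $q\le-k$. Both claims now follow from \eqref{Q}.

Let $u\in Z_1$ have height zero and degree $n$. Then $j(u)=hn$, so $n\ge0$. If $n>m$, then Lemma~\ref{high} applies, and $\calC(D(u))=\calC(D^{N_0}(u))$. If $n\le m$, then $u=v+Ny$ with $v\in H_n$ and $y\in M$. So $D(u)=\dv(y)$ is nef, and it is effective only for $y=0$. Since $H\subseteq Z_1$, this proves \eqref{pos3} and \eqref{pos4}.
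\end{proof}

In particular, $D(g)$ is nef for every $g\in Z_0\cap Z_1$ of degree one.

\begin{prp}\label{gen}
The monoid $H'$ is a projective affine semigroup with facet $H$.
\end{prp}

\begin{proof}
Elements of degree one in $H'$ have height between $0$ and $h$. For each height they lie in a polytope, so there are finitely many. Some have positive height, because $D(g_{\sigma,h})$ is nef. By Lemma~\ref{pos} it remains to decompose an element $x\in H'$ of height $k>0$ and degree $n\ge2$.

Let $\sigma$ be the cone attached to $D(x)$ by Lemma~\ref{split}. It suffices to find $g\in Z_0\cap Z_1$ of degree one such that $x-g$ lies in $Z_1$ and has positive height, and such that $\eps(\bar x-\bar g,\bar g)$ vanishes on $\sigma$. Indeed, Lemma~\ref{split} then gives $y\in M$ such that $g+Ny$ and $x-g-Ny$ lie in $H'$.

Suppose $j(x)\in J$. Then $(n,k)\in I$ by Proposition~\ref{num}.\eqref{num1}. So $(n-1,k-c)\in I$ for some coin $c$, and $g=g_{\sigma,c}$ works.

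Otherwise $j(x)=j_{\alpha,\beta}$ with $(\alpha,\beta)\in S$, and $\bar x\equiv v\in U_{\alpha,\beta}$. Then $k=\beta\kappa+ih$ and $n=\alpha+\beta+i$ for some $i\ge0$.
\begin{itemize}
\item If $\alpha>0$, write $v=a+v'$ with $a\in\calA$ and $v'\in U_{\alpha-1,\beta}$, and take $g=a$.
\item If $\alpha=0<\beta$, write $v=\nu a'+v'$ with $a'\in H_\nu$ and $v'\in U_{0,\beta-1}$. By \eqref{cong} we can take $g$ of degree one and height $\kappa$ with $\bar g\equiv\nu a'$.
\item If $\alpha=\beta=0$, take $g=g_{\sigma,h}$.
\end{itemize}
In each case $x-g\in Z_1$ has positive height, and $\eps(\bar x-\bar g,\bar g)=0$ by (D2) and (D3).
\end{proof}

As in the work of Trung and Hoa \cite{TH86}, the local cohomology of $\KK[H']$ in degree $x$ is governed by the defining conditions that $x$ violates.

\begin{prp}\label{cm}
The ring $\KK[H']$ is Cohen--Macaulay with canonical module $\KK[-\Omega]$.
\end{prp}

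\begin{proof}
For $Z\subseteq L$ with $Z+H'\subseteq Z$, put $\calC(Z)=\bigoplus_{x\in Z}\calC(D(x))$. This is a bounded complex of $L$-graded $\KK[H']$-modules. Its terms are finite sums of modules
\[
\KK[Z_\tau],\qquad Z_\tau=\{x\in Z\mid D(x)\text{ is non-negative at all }\rho\in\tau\},\qquad\tau\in\Sigma.
\]
There is an exact sequence
\begin{equation}\label{MV}
0\to\calC(Z_0\cap Z_1)\to\calC(Z_0)\oplus\calC(Z_1)\to\calC(L)\to\calC'\to0,
\end{equation}
where $\calC'$ is, as a complex of vector spaces, the sum of the $\calC(D(x))$ with $x\notin Z_0\cup Z_1$. By Lemma~\ref{pos} and (V1), the first complex is quasi-isomorphic to $\KK[H']$. By Lemma~\ref{pos} and (V2), the only cohomology of $\calC'$ is $H^d\calC'$, and its set of $L$-degrees is $\Omega$.

Let $\tau\subseteq\sigma$. For $Z=Z_0$ and for $Z=L$, the monomial $t^{a_\sigma}\in\frakm$ acts bijectively on $\KK[Z_\tau]$. Since $D(g_{\sigma,h})$ is nef, there is $g\in g_{\sigma,h}+NM$ such that $D(g)$ is effective and vanishes on $\sigma$. Then $g\in H'$, $-g\in Z_1$ and $\bar g\equiv0$. So $t^g\in\frakm$ acts bijectively on $\KK[Z_\tau]$ for $Z=Z_1$. It follows that $R\Gamma_\frakm$ vanishes on the two middle complexes of \eqref{MV}.

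Every non-zero element of $H'$ has positive height or a positive value of $j$. Adding a large multiple of it moves any element of $L$ into $Z_0\cup Z_1$. Hence the terms of $\calC'$ are $\frakm$-torsion, and \eqref{MV} yields
\[
H^i_\frakm(\KK[H'])\cong H^{i-2}\calC'.
\]
This vanishes unless $i=d+2$, so $\KK[H']$ is Cohen--Macaulay. By graded local duality, the set of degrees of its canonical module is $-\Omega$. That module is $L$-graded and torsion-free of rank one, and so it is isomorphic to $\KK[-\Omega]$.
\end{proof}

The self-duality of $J$ enters in the following step, which shows that the canonical module is generated in a single degree.

\begin{prp}\label{level}
For each $x\in\Omega$ with $\deg x<2m$ there is $g\in H'$ of degree one with $x+g\in\Omega$.
\end{prp}

\begin{proof}
Let $\sigma$ be the cone attached to $K_Y-D(x)$ by Lemma~\ref{split}. It suffices to find $g\in Z_0\cap Z_1$ of degree one such that
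\begin{equation}\label{goal}
x+g\notin Z_0\cup Z_1\quad\text{and}\quad\eps(\bar x,\bar g)\text{ vanishes on }\sigma.
\end{equation}
Indeed, Lemma~\ref{split} then applies to
\[
K_Y-D(x)=D(g)+\bigl(K_Y-D(x+g)\bigr)+\eps(\bar x,\bar g),
\]
and gives $y\in M$ with $g+Ny\in H'$ and $x+g+Ny\in\Omega$.

Let $-k<0$ be the height of $x$, and let $n=2m+1-\deg x\ge2$. Since $j(x)\notin J$, Proposition~\ref{num} shows that $(n,k)\in I$. Write $k$ as a sum of $n$ coins, one of which is $e\in E$. If one of the other coins is non-zero, call it $c$. If they are all zero and $e=1+i\kappa$ with $i\ge1$, replace the two coins $e,0$ by $e-\kappa,\kappa$ and put $c=\kappa$. In the remaining case $k\in\{1,m+1\}$, and we put $c=0$. In all cases $(n-1,k-c)\in I$. By Proposition~\ref{num}.\eqref{num2}, every $g$ of degree one and height $c$ therefore satisfies
\[
x+g\notin Z_0\quad\text{and}\quad j(x+g)\notin J.
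\]

If $x+g_{\sigma,c}\notin Z_1$, then $g=g_{\sigma,c}$ satisfies \eqref{goal}. This is always so for $c=h$, because $-g_{\sigma,h}\in Z_1$. We may thus assume that $c\ne h$ and that
\[
j(x+g_{\sigma,c})=j_{\alpha,\beta},\qquad\bar x+\bar g_{\sigma,c}\equiv v\in U_{\alpha,\beta},\qquad(\alpha,\beta)\in S.
\]
We shall find $\delta\in M\cap(H+\ZZ a_\sigma)$ such that
\begin{equation}\label{delta}
g=g_{\sigma,c}+\delta\in Z_1,\qquad v+\delta\notin U_{\alpha,\beta},\qquad v+\delta\text{ is $\sigma$-small}.
\end{equation}
This suffices. First, $v$, $\delta$ and $v+\delta$ are then all $\sigma$-small, so $\eps(\bar x,\bar g)$ vanishes on $\sigma$ by (D2) and (D3). Second, congruent $\sigma$-small elements of equal degree are equal, since $\deg$ and the $\ell_\rho$ with $\rho\in\sigma$ are coordinates on $G$. So $v+\delta\notin U_{\alpha,\beta}+NG$, and hence $x+g\notin Z_1$.

Fix $a\in\calA$ with $a\ne a_\sigma$. In each of the following three cases, the last condition in \eqref{delta} holds by (D3).

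\emph{Case $c\in E$.} Take $\delta=i(a-a_\sigma)$, where $i\ge1$ is minimal with $v+\delta\notin U_{\alpha,\beta}$. Then $v+\delta\in U_{\alpha,\beta}+a-a_\sigma$. We have $g\in Z_1$ because $j(g)\in J$.

\emph{Case $c=0$.} Comparing values of $j$ modulo $h$ gives $k=h-\beta\kappa$. Since $k<\kappa$, this forces $\beta=2m+1$ and $\alpha=0$. So $U_{\alpha,\beta}\subseteq\nu G$. Take $\delta=a-a_\sigma$. Then $\delta\notin\nu G$ by the choice of $\nu$, and $g=a\in Z_1$.

\emph{Case $c=\kappa$.} For $a'\in H_\nu$ put $\delta=\nu(a'-\nu a_\sigma)$. Then $\bar g\equiv\nu a'$ by \eqref{cong}, so $g\in Z_1$. Suppose that $v+\delta\in U_{\alpha,\beta}$ for every choice of $a'$. Write $v=v_0+\nu v_1$ with $v_0\in H_\alpha$ and $v_1\in H_{\nu\beta}$, and put $v_2=v_1-\nu a_\sigma$. Such decompositions of elements of $U_{\alpha,\beta}$ are determined by reduction modulo $\nu G$. Hence $v_2+a'\in H$ for all $a'\in H_\nu$.

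Taking $a'=\nu a_{\sigma'}$ for all maximal cones $\sigma'$ and using \eqref{b}, we get $D(v_2)\ge0$. In particular $v_2\in C_H$. As $\deg v_2=\nu(\beta-1)$, it follows that $\beta\ge1$, and that either $v_2=0$ or $\deg v_2\ge n_0$. So $v_2\in H$ by Lemma~\ref{high}. But then $j(x)=j_{\alpha,\beta-1}$ and $\bar x\equiv v_0+\nu v_2\in U_{\alpha,\beta-1}$, contrary to $x\notin Z_1$. Thus some $a'$ gives \eqref{delta}.
\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
Every positive affine semigroup $H$ is a facet of a positive affine semigroup $H''$ such that $\KK[H'']$ is Gorenstein for every field $\KK$. If $H$ is projective, then $H''$ can be chosen projective.
\end{thm}

\begin{proof}
Let first $H$ be projective. If its rank is at most one, take $H''=H\times\NN$. Otherwise we use the construction above, none of whose choices depends on $\KK$. Add a non-negative multiple of an element of $\calA$ to $w_0$ to obtain $w\in\frac12G\smallsetminus G$ of degree $2m+1$. Put
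\[
H''=H'\sqcup(w-\Omega)\subseteq L+\ZZ w.
\]

To see that $H''$ is a monoid we must show $2w-x-x'\in H'$ for $x,x'\in\Omega$. This element has positive height, and its value of $j$ lies in $J+J\subseteq J$ by Proposition~\ref{num}.\eqref{num2}. Write $Q=\sum q_\rho D_\rho$ and $\lambda_\rho(u,k)=\ell_\rho(u)+Nkq_\rho$. For $z\in L$, the divisor $D(z)$ is non-negative at $\rho$ exactly if $\lambda_\rho(z)\ge b_\rho(\bar z)$. So $\lambda_\rho<\Lambda n_0$ on $\Omega$, while $\lambda_\rho(w)\ge2\Lambda n_0$. Hence $\lambda_\rho(2w-x-x')>\Lambda n_0$ for all $\rho$, and $D(2w-x-x')\ge0$ as required.

The elements of $w-\Omega$ have positive height, and they have positive degree by Lemma~\ref{pos}.\eqref{pos2}. By Propositions~\ref{gen} and~\ref{level}, $H''$ is generated by its elements of degree one. There are finitely many of these, since $\KK[-\Omega]$ is a finitely generated $\KK[H']$-module. So $H''$ is projective, and its elements of height zero form the facet $H$.

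Let $R=\KK[H']$. By Proposition~\ref{cm}, $\KK[H'']=R\oplus\omega$, where $\omega=\KK[w-\Omega]$ is a canonical module of $R$. So $\KK[H'']$ is Cohen--Macaulay with canonical module $\Hom_R(R\oplus\omega,\omega)$ \cite[Thm.~3.3.7]{BH98}. Since $\Hom_R(\omega,\omega)=R$ and $\omega\cdot\omega\subseteq R$, this module is freely generated over $\KK[H'']$ by the projection onto $\omega$. Thus $\KK[H'']$ is Gorenstein.

Now let $H$ be any positive affine semigroup, with finite generating set $\calA$. The pairs $(a,1)$ with $a\in\calA\cup\{0\}$ generate a projective semigroup $\hat H$. By the first part, $\hat H$ is a facet of a projective semigroup $\hat H''$ whose ring is Gorenstein over all fields. The element $a_0=(0,1)$ has degree one, so
\[
\hat H''+\ZZ a_0=H''\oplus\ZZ a_0,
\]
where $H''$ now denotes the part of degree zero. The Laurent polynomial ring over $\KK[H'']$ is a localization of $\KK[\hat H'']$, so $\KK[H'']$ is Gorenstein. The support form of the facet $\hat H$ is non-negative and not identically zero on $H''$, and it vanishes exactly on $H$. Hence $H''$ is positive, its rank exceeds that of $H$ by one, and $H$ is a facet of it.
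\end{proof}

\begin{rmk}\label{sharp}
Face rings are algebra retracts. Normality, seminormality and the complete intersection property all pass to retracts \cite[Prop.~3.1, Thm.~3.2]{EN14}. So none of them can be required of $\KK[H'']$ in Theorem~\ref{main}. Likewise, $H''$ can only be projective if $H$ is.
\end{rmk}

\section{Depth of the Newton graded toric rings}

In this section we answer (Q1). Let $H\ne0$ be a positive affine semigroup and $\calA\subseteq H$ any finite generating set. It is convenient to use real cones here, so we put $C=\RR_+H$.

The \emph{Newton degree} $\deg_\calA(x)$ of $x\in C$ is the least $s\ge0$ with $x\in s\Delta$, where $\Delta=\conv(\calA\cup\{0\})$. The domains of linearity of $\deg_\calA$ are the maximal cones of a fan $\Phi$ that subdivides $C$. The associated graded ring $\gr^\calA(\KK[H])$ has basis $t^x$, $x\in H$. The product $t^xt^{x'}$ is $t^{x+x'}$ if $x$ and $x'$ lie in a common cone of $\Phi$, and zero otherwise \cite[Lem.~3.4]{SW09}. In other words, it is the toric face ring of the affine semigroups $H_\tau=H\cap\tau$, $\tau\in\Phi$.

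The semigroup $H$ is \emph{seminormal} if it contains every $x\in\ZZ H$ with $2x,3x\in H$. By \cite[Thm.~4.3]{RR01}, this holds if and only if $H$ equals the monoid
\begin{equation}\label{sn}
H^+=\bigcup_{F\text{ face of }C}\ZZ H_F\cap\relint F.
\end{equation}

We use the following result of Nguyen \cite[Thm.~4.5]{Ngu12}. Let $R$ be the toric face ring of seminormal affine semigroups $H_\tau$ on a rational pointed fan. Then $H^i_\frakm(R)_{-x}$ is the $i$-th cohomology of the cellular cochain complex over $\KK$ spanned by the cones $\tau$ with $x\in\tau\cap\ZZ H_\tau$. Here $\tau$ is placed in degree $\dim\tau$.

\begin{thm}\label{newton}
Let $H\ne0$ be a positive affine semigroup.
\begin{enumerate}
\item\label{new1} If $H$ is seminormal, then for every finite generating set $\calA$ and every $i$,
\[
H^i_\frakm(\gr^\calA(\KK[H]))\cong H^i_\frakm(\KK[H])
\]
as $\ZZ H$-graded vector spaces. In particular the two rings have the same depth.
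\item\label{new2} If $H$ is not seminormal, then there is a finite generating set $\calA$ such that $\depth\gr^\calA(\KK[H])=1$ for every field $\KK$.
\end{enumerate}
Consequently, if $H$ has rank at least two, then $\gr^\calA(\KK[H])$ is Cohen--Macaulay for all $\calA$ if and only if $H$ is seminormal and $\KK[H]$ is Cohen--Macaulay.
\end{thm}

In rank one every Newton graded ring is $\KK[H]$ itself and is Cohen--Macaulay, so this trivial case is excluded from the criterion stated in the introduction.

\begin{proof}
Let $H$ be seminormal. Then all $H_\tau$ are seminormal. For $\tau\in\Phi$ let $F(\tau)$ be the smallest face of $C$ containing $\tau$. By \eqref{sn}, $H\cap\relint\tau=\ZZ H_{F(\tau)}\cap\relint\tau$, and hence
\[
\ZZ H_\tau=\ZZ H_{F(\tau)}\cap\RR\tau.
\]
So Nguyen's complex in degree $-x$ is spanned by the cones $\tau\ni x$ with $x\in\ZZ H_{F(\tau)}$. It is zero for $x\notin C$.

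Let $x\in C$. The cones $\tau+\RR x$ with $x\in\tau\in\Phi$ subdivide $C+\RR x$, with the same dimensions and incidences as the cones $\tau$. For a face $F\ni x$, the set $\relint(F+\RR x)$ is the disjoint union of the open cells $\relint(\tau+\RR x)$ with $x\in\tau$ and $F(\tau)=F$. Therefore the complex computes the cohomology with compact support of
\[
\bigcup_{F\colon\,x\in F\cap\ZZ H_F}\relint(F+\RR x).
\]
This open subset of $C+\RR x$ does not depend on $\Phi$. The same computation applies to the fan of faces of $C$, whose toric face ring is $\KK[H]$. This proves \eqref{new1}.

Now let $q\in H^+\smallsetminus H$, say $q\in\ZZ H_F\cap\relint F$. Let $\ell$ be a rational linear form that is positive on $C\smallsetminus\{0\}$. Let $\ell_1,\dots,\ell_s$ be the support forms of those facets of $C$ that do not contain $q$. Choose a rational $\eta>0$ with $\ell_i(q)>\eta\ell(q)$ for all $i$, and consider the convex piecewise linear function
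\[
\psi=\ell+\sum_{i=1}^s\max(0,\eta\ell-\ell_i).
\]
For a sufficiently large and divisible integer $p$, the finite set $\calA=\{x\in H\mid\psi(x)\le p\}$ generates $H$ and contains the vertices of the polytope $\{x\in C\mid\psi(x)\le p\}$. Then $\deg_\calA=\psi/p$. The cone
\[
\tau=\{x\in C\mid\ell_i(x)\ge\eta\ell(x)\text{ for all }i\},
\]
on which $\psi=\ell$, is a maximal cone of $\Phi$ and a neighborhood of $q$ in $C$. So it is the only maximal cone containing $q$.

Let $R=\gr^\calA(\KK[H])$, and let $R^+\supseteq R$ be the graded ring of $\KK[H^+]$ for the same degree function. Let $0\ne x\in H$. If $x\notin\tau$, then $t^xt^q=0$ in $R^+$. If $x\in\tau$, then every facet of $C$ containing $x$ contains $q$. So $F$ lies in the smallest face containing $x$, and $q\in\ZZ H_F\subseteq H+\ZZ x$. Hence $q+nx\in H$ for $n\gg0$.

Thus $t^q$ gives a non-zero element of $H^0_\frakm(R^+/R)$. On the other hand $H^0_\frakm(R^+)=0$, because every element of $H^+$ shares a cone with a non-zero element of $H$. It follows that $H^0_\frakm(R)=0$ and $H^1_\frakm(R)\ne0$, which proves \eqref{new2}.
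\end{proof}

\end{document}
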